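\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcounter{question}
\numberwithin{equation}{question}
\newcommand{\question}[1]{\refstepcounter{question}\section*{Question \thequestion. #1}}
\newcommand{\heading}[1]{\subsubsection*{#1}}
\newenvironment{essentialidea}{\begin{quote}\textbf{Essential idea.}}{\end{quote}}
\newenvironment{takehome}{\par\medskip\noindent\textbf{Take-home}\begin{itemize}}{\end{itemize}}
\newcommand{\nextquestion}[1]{\noindent\textit{Next question: #1}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}

\title{\bfseries Broken Supersymmetry without One-Loop Vacuum Energy:\\
From a Scherk--Schwarz Circle to Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must a twist that breaks supersymmetry generate a Casimir energy? We construct
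a type~II Scherk--Schwarz compactification with gravitino mass $1/(3R)$ that has
no tachyon and an identically vanishing one-loop partition function at every
radius $R$. Its limit $R\to0$ is a \emph{six-dimensional} non-supersymmetric
vacuum with equal numbers of bosons and fermions at each mass level. This vacuum
is an asymmetric $\Z_3\times\Z_3$ orbifold of $T^4$. Earlier toroidal orbifolds
with this property reach five dimensions, and their amplitudes vanish one at a
time. Here 48 amplitudes are non-zero, and their cancellation is forced by
modular invariance and the absence of tachyons. Six is the largest possible
dimension among type~II toroidal orbifolds whose untwisted massless spectrum is
Bose--Fermi degenerate.
\end{abstract}

\section*{Introduction}

A Scherk--Schwarz circle is specified by one symmetry transformation $U$
\cite{SS}. The supercharges that $U$ fixes are the ones that survive. The traces
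of $U$ over the massless parent fields determine the one-loop energy, which in
$D$ non-compact dimensions is
\[
V_1\;\propto\;-\frac1{R^{D}}\sum_{w\geq1}\frac{\operatorname{Re}\Str U^w}{w^{D+1}} .
\]
Both statements are developed in the review of Benakli \cite{Benakli}. For the
spectrum treated in its Question~17, $\Str U^w\propto1-\cos2\pi w\omega$, so the
energy vanishes only where supersymmetry is restored. Its Question~24 adds that
a freely acting string realization can develop tachyons on a small circle.

Can both effects be avoided at every radius? Can the energy still vanish once the
circle has disappeared and supersymmetry is broken at the string scale? In how
many dimensions is this possible?

Balancing the massless bosons and fermions removes the power law and generally
leaves an exponentially small remainder \cite{IT}. Exact cancellation is rarer.
Kachru, Kumar and Silverstein obtained it in four dimensions \cite{KKS}, and
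Harvey in five \cite{Harvey}. In their models each group element preserves a
supercharge, although the whole group preserves none.

Larotonda, Montero and Tartaglia recently classified the abelian point groups
that allow every torus amplitude to be supersymmetric \cite{LMT}. They found
such models only in four or fewer dimensions, and asked whether non-abelian
groups could go higher. The seventeen non-abelian models of Ref.~\cite{FLT} are
again four-dimensional. To our knowledge, five dimensions is the present record
for toroidal orbifolds. A related proposal, whose twist is not a spin lift of a
rotation, is discussed in Question~\ref{q:limit}.

All these constructions make each torus amplitude vanish separately. We drop
that requirement, and obtain three results.
\begin{enumerate}
\item There are six-dimensional type~II vacua with no massless gravitino, no
tachyon and an identically vanishing one-loop partition function.
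\item One of them is connected to a supersymmetric six-dimensional vacuum by a
Scherk--Schwarz circle, with $V_1=0$ at every radius.
\item In seven or more dimensions, a type~II toroidal orbifold with a
Bose--Fermi degenerate untwisted massless spectrum is supersymmetric.
\end{enumerate}

\subsection*{How this paper is organized}

Question~\ref{q:model} defines the orbifold. Question~\ref{q:amp} computes its
torus amplitudes, and Question~\ref{q:cancel} shows in two ways that they
cancel. Question~\ref{q:circle} adds the circle. Question~\ref{q:limit} gives
the bound on the dimension and states what remains open. We write
$\zeta=e^{2\pi i/3}$ and $q=e^{2\pi i\tau}$, and $\eta$ is the Dedekind
function. We use the light-cone Green--Schwarz formalism. All statements hold
for both type~IIA and type~IIB.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\question{How can a group break supersymmetry when none of its elements does?}
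\label{q:model}

\begin{essentialidea}
On $T^4$, the 32 supercharges fall into four sets of eight, one for each
$SU(2)$ factor of $\mathrm{Spin}(4)_L\times\mathrm{Spin}(4)_R$. The group
$\Z_3\times\Z_3$ has four subgroups of order three, and each can preserve a
different set. The resulting orbifold is consistent without shifts. It contains
neither a tachyon nor a massless gravitino.
\end{essentialidea}

\heading{The twist}

Take $T^4=T^2\times T^2$, each factor having the Narain lattice
\begin{equation}
\{(p_L,p_R)\in A_2^*\times A_2^*\;:\;p_L-p_R\in A_2\}.
\end{equation}
A rotation by $2\pi/3$ acts trivially on $A_2^*/A_2$, so it can be applied to
left and right movers independently. The bosonic theory on each factor is the
$SU(3)_1$ model, where this rotation is implemented by the cyclic permutation
matrix in $SU(3)_L$ or $SU(3)_R$. It therefore has order exactly three on all
states. On spinors we use the lift that also has order three.

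Write $G=\Z_3\times\Z_3$ additively, with elements $g=(g_1,g_2)$, and define
\begin{equation}
y_1=g_1,\qquad y_2=g_2,\qquad y_3=g_1+g_2,\qquad y_4=g_1-g_2\pmod 3 .
\end{equation}
We let $g$ act with the following eigenvalues:
\begin{equation}
\begin{array}{c|c|c|c}
 & \text{first plane} & \text{second plane} & \text{Green--Schwarz fermions (each twice)}\\ \hline
\text{left} & \zeta^{y_3} & \zeta^{y_4} & \zeta^{\pm y_1},\ \zeta^{\pm y_2}\\
\text{right} & \zeta^{y_1} & \zeta^{y_2} & \zeta^{\pm y_3},\ \zeta^{\pm y_4}
\end{array}
\label{eq:twist}
\end{equation}
The last column follows from the other two. Modulo three, the half-angles
$(y_3\pm y_4)/2$ are $y_1,y_2$, and the half-angles $(y_1\pm y_2)/2$ are
$-y_3,-y_4$. The same column gives the action on the supercharges.

Each $g\neq0$ annihilates exactly one $y_i$ and so preserves eight
supercharges. We call $g$ \emph{left-supersymmetric} if it is one of
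$\pm(1,0),\pm(0,1)$, and \emph{right-supersymmetric} if it is one of
$\pm(1,1),\pm(1,-1)$. No supercharge is invariant under all of $G$.

\heading{Level matching}

Twisting a complex boson by $\zeta^{\pm1}$ raises the ground-state energy by
$1/9$. Twisting a complex Green--Schwarz fermion lowers it by $1/9$. A
left-supersymmetric element twists two bosons and two fermions on the left, and
one boson and four fermions on the right. Its sector has ground-state energies
\begin{equation}
E_L=\tfrac29-\tfrac29=0,\qquad E_R=\tfrac19-\tfrac49=-\tfrac13 .
\label{eq:energies}
\end{equation}
For a right-supersymmetric element the two sides are exchanged.

In an asymmetric orbifold by a lattice automorphism $\theta$ with invariant
lattice $I$, the twisted momenta lie in $I^*$. The twisted ground states have
multiplicity $(\det{}'(1-\theta)/|I^*/I|)^{1/2}$, where the determinant runs
over the rotated directions \cite{NSV}. Here $I=A_2$, in the one unrotated
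chiral plane. The multiplicity is $(27/3)^{1/2}=3$, and
$p^2/2\in\frac13\Z$. Oscillator frequencies also lie in $\frac13\Z$. Hence
$3(E_L-E_R)\in\Z$ for every state of every sector.

This is the level-matching condition. For an abelian orbifold it guarantees that
the action of $G$ on the twisted sectors can be chosen so that the amplitudes
are modular covariant. The remaining freedom is discrete torsion, here
$H^2(G,U(1))=\Z_3$ \cite{NSV,Vafa,FV}. We thus have three orbifolds.

\heading{No tachyon and no gravitino}

Physical states obey $\alpha'M^2/4=E_L=E_R$. In every sector at least one side
has non-negative energy, so there is no tachyon.

Massless states form representations of the little group $SU(2)\times SU(2)$,
and a gravitino is a $(\mathbf3,\mathbf2)$ or a $(\mathbf2,\mathbf3)$. An
untwisted gravitino has one of the characters $\zeta^{\pm y_i}$ and is projected
out.

In a twisted sector, the fermion zero modes on the supersymmetric side produce
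one doublet and two singlets. On the other side, a massless state lies at level
$1/3$ above a singlet ground state. That level contains
\begin{equation}
\begin{array}{l}
\text{one singlet made by a bosonic oscillator,}\\
\text{six singlets with }p^2/2=1/3,\\
\text{two doublets made by fermionic oscillators.}
\end{array}
\label{eq:level}
\end{equation}
A product of the two sides carries at most two doublet indices, whereas a
gravitino needs three. Supersymmetry is therefore not restored in the twisted
sectors, for any discrete torsion.

\heading{Bibliographical remarks}

The group $\Z_3\times\Z_3$, acting on the supercharges through four distinct
pairs of characters, is one of the cases classified in Ref.~\cite{LMT}. A
different $\Z_3\times\Z_3$ quotient of the same torus, with one generator acting
on each chirality, was studied in Ref.~\cite{BMP} and is supersymmetric.

\begin{takehome}
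\item The twist \eqref{eq:twist} defines three consistent six-dimensional
orbifolds.
\item All three are non-supersymmetric and free of tachyons.
\end{takehome}

\nextquestion{What do the supersymmetry-breaking amplitudes look like?}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\question{What do the supersymmetry-breaking amplitudes look like?}
\label{q:amp}

\begin{essentialidea}
Of the 81 torus amplitudes, 33 vanish because of fermion zero modes. The other
48 are non-zero and form two modular orbits. Up to one constant phase per orbit,
they are quartic expressions in two functions $a(\tau)$, $b(\tau)$ and their
conjugates.
\end{essentialidea}

\heading{Labelling the amplitudes}

The one-loop energy is
\begin{equation}
V_1=-\frac1{2(4\pi^2\alpha')^3}\int_{\mathcal F}\frac{d^2\tau}{\tau_2^2}\,Z,
\qquad Z=\frac19\sum_{g,h\in G}Z_{g,h},
\end{equation}
where $\mathcal F$ is the modular fundamental domain and
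\begin{equation}
Z_{g,h}=\frac1{\tau_2^2}\Tr_{\mathcal H_g}(-1)^{F}\,\hat h\;q^{E_L}\bar q^{E_R}.
\end{equation}
Here $(-1)^F$ is spacetime fermion parity. Modular covariance reads
\begin{equation}
Z_{g,h}(\tau+1)=Z_{g,g+h}(\tau),\qquad Z_{g,h}(-1/\tau)=Z_{h,-g}(\tau).
\label{eq:cov}
\end{equation}

A field with character $\zeta^{y_i}$ has boundary conditions
$v_i=(y_i(g),y_i(h))$ on the worldsheet torus. The pair $(g,h)$ is equivalent to
the pair $(v_1,v_2)$, and
\begin{equation}
v_3=v_1+v_2,\qquad v_4=v_1-v_2,\qquad
\Delta\equiv\det(v_1,v_2)=g_1h_2-g_2h_1 \pmod3 .
\end{equation}
If $\Delta=0$, one of the $v_i$ vanishes. A Green--Schwarz fermion is then
periodic on both cycles, and $Z_{g,h}=0$.

If $\Delta=\pm1$, the four $v_i$ lie on the four different lines of $\Z_3^2$.
The modular group acts transitively on the 24 pairs with each value of $\Delta$.

\heading{The oscillator traces}

Let $\doteq$ denote equality up to a constant phase. For $v\neq0$ define
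\begin{equation}
t_{\pm(0,1)}=\sqrt3\,\eta(3\tau),\qquad
t_{\pm(1,j)}\doteq\eta\Big(\frac{\tau+j}{3}\Big).
\end{equation}
Their product expansions are
\begin{align}
t_{(0,1)}/\eta&=\sqrt3\,q^{1/12}\prod_{n\geq1}(1-\zeta q^n)(1-\zeta^{-1}q^n),\nonumber\\
t_{(1,j)}/\eta&\doteq q^{-1/36}\prod_{n\geq1}(1-\zeta^{j}q^{n-2/3})(1-\zeta^{-j}q^{n-1/3}).
\label{eq:products}
\end{align}
Thus $t_v/\eta$ is the trace for a complex chiral fermion with boundary
conditions $v$. Modular transformations permute these four functions up to
phases, and multiplying the expansions gives
\begin{equation}
t_{(0,1)}\,t_{(1,0)}\,t_{(1,1)}\,t_{(1,2)}\doteq\sqrt3\,\eta^4 .
\label{eq:fourproduct}
\end{equation}

Next consider the bosons of one $T^2$, with linearly independent boundary
conditions $v$ on the left and $v'$ on the right. Their trace is
\begin{equation}
\sqrt3\;\frac{\eta}{t_v}\;\frac{\bar\eta}{\bar t_{v'}}
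\label{eq:torus}
\end{equation}
up to a phase. To see this, make a modular transformation to $v=(1,0)$,
$v'=(0,\pm1)$. The sector is then twisted on the left only, and its multiplicity
is $(3/3)^{1/2}=1$. The inserted right-moving rotation fixes only $p_R=0$, so the
lattice sum has one term. The left oscillators give $\eta/t_{(1,0)}$ and the
right oscillators give $\sqrt3\,\bar\eta/\bar t_{(0,1)}$, which is
Eq.~\eqref{eq:torus}.

Write $t_i=t_{v_i}$. Combining the non-compact bosons, the fermions and the two
tori, we find for $\Delta\neq0$
\begin{equation}
Z_{g,h}\doteq\frac1{\tau_2^2|\eta|^8}\cdot
\frac{(t_1t_2)^2}{\eta^4}\,\frac{(\bar t_3\bar t_4)^2}{\bar\eta^4}\cdot
\frac{3\,\eta^2\bar\eta^2}{t_3t_4\,\bar t_1\bar t_2}
\doteq\frac{(t_1t_2)^3(\bar t_3\bar t_4)^3}{\tau_2^2\,|\eta|^{20}} .
\label{eq:cubes}
\end{equation}
The last step uses Eq.~\eqref{eq:fourproduct}. Only the cubes of the $t_v$
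remain.

\heading{The four cubes span a plane}

Define
\begin{equation}
b=\frac{3\,\eta(3\tau)^3}{\eta(\tau)^9},\qquad
a=b+\frac{\eta(\tau/3)^3}{\eta(\tau)^9}.
\end{equation}
Jacobi's identity gives $\eta(\tau/3)^3=\sum_{n\equiv1\,(4)}n\,q^{n^2/24}$. The
terms with $3\mid n$ add up to $-3\eta(3\tau)^3$, and all the others have
$n^2\equiv1$ modulo 24. Consequently
\begin{equation}
a=q^{-1/3}(1+14q+\cdots),\qquad b=3(1+9q+\cdots),
\end{equation}
where both brackets are power series in $q$ with integer coefficients. These
expansions and $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ give
\begin{equation}
\tau\to\tau+1:\ (a,b)\to(\zeta^{-1}a,\,b),\qquad
\tau\to-\frac1\tau:\ (a,b)\to\frac{-i}{\sqrt3\,\tau^3}\,(a+2b,\,a-b).
\label{eq:ab}
\end{equation}

We can now fix phases for the cubes. Set
\begin{equation}
\xi_{(1,j)}=\zeta^{-j}a-b,\qquad \xi_{(0,1)}=i\sqrt3\,b,\qquad \xi_{-v}=-\xi_v ,
\label{eq:xi}
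\end{equation}
so that $\xi_v\doteq t_v^3/\eta^9$. Substituting Eq.~\eqref{eq:ab}, and using
$1+2\zeta=i\sqrt3$, one finds
\begin{equation}
\xi_{(r,s)}(\tau+1)=\xi_{(r,r+s)}(\tau),\qquad
\xi_{(r,s)}(-1/\tau)=\tau^{-3}\,\xi_{(s,-r)}(\tau),
\end{equation}
with no additional phases. The functions
\begin{equation}
F_{g,h}=\frac{|\eta|^{16}}{\tau_2^2}\;\xi_{v_1}\xi_{v_2}\,\bar\xi_{v_3}\bar\xi_{v_4}
\label{eq:F}
\end{equation}
therefore obey Eq.~\eqref{eq:cov} exactly. By Eq.~\eqref{eq:cubes},
$Z_{g,h}/F_{g,h}$ is a constant phase. Since numerator and denominator transform
in the same way, this phase is the same throughout an orbit:
\begin{equation}
Z_{g,h}=C_{\pm}\,F_{g,h}\quad\text{for }\Delta=\pm1,\qquad |C_\pm|=1 .
\label{eq:ZF}
\end{equation}

\heading{Bibliographical remarks}

Ref.~\cite{LMT} notes that abelian point groups without shifts leave some
non-zero twisted amplitudes, and introduces shifts to remove them.
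Equation~\eqref{eq:ZF} agrees with that observation. We keep these amplitudes.

\begin{takehome}
\item Each of the 48 amplitudes in which $g$ and $h$ generate $G$ is non-zero.
\item All dependence on conventions and on discrete torsion is contained in the
two phases $C_\pm$.
\end{takehome}

\nextquestion{Why does the six-dimensional vacuum energy vanish?}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\question{Why does the six-dimensional vacuum energy vanish?}
\label{q:cancel}

\begin{essentialidea}
Each of the two orbits sums to zero, so $Z\equiv0$ for all three discrete
torsions. For two of them, the left-supersymmetric and right-supersymmetric
sectors carry opposite Bose--Fermi imbalances. For the third, every twisted
sector is degenerate by itself.
\end{essentialidea}

\heading{Summing an orbit}

Put $x_j=\xi_{(1,j)}$ and
\begin{equation}
P_j=x_{j+1}x_{j-1}=\zeta^{j}a^2+\zeta^{-j}ab+b^2 .
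\end{equation}
Summing over $j\in\Z_3$ keeps only the terms without a net phase:
\begin{equation}
\sum_j x_j\bar P_j=3\,\bar b\,\big(|a|^2-|b|^2\big).
\label{eq:key}
\end{equation}
We also define the real function
\begin{equation}
\Phi=\frac{|\eta|^{16}}{\tau_2^2}\,|b|^2\big(|a|^2-|b|^2\big)=\frac{9+\cdots}{\tau_2^2}.
\end{equation}

For $g=(1,0)$, the three elements $h$ with $\Delta=1$ give
\[
v_1=(1,j),\qquad v_2=(0,1),\qquad v_3=(1,j+1),\qquad v_4=(1,j-1).
\]
The product of the four $\xi$'s in Eq.~\eqref{eq:F} is
$i\sqrt3\,b\,x_j\bar P_j$. The three amplitudes add up to $3i\sqrt3\,\Phi$.

For $g=(1,1)$, the three elements $h$ with $\Delta=1$ give
\[
v_1=(1,j+1),\qquad v_2=(1,j-1),\qquad v_3=-(1,j),\qquad v_4=-(0,1).
\]
The product is now $-i\sqrt3\,\bar b\,\bar x_jP_j$, the complex conjugate of the
previous one. The sum is $-3i\sqrt3\,\Phi$.

Two substitutions give all remaining cases. The first is
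$(v_1,v_2)\to(v_2,-v_1)$, which sends $(v_3,v_4)$ to $(-v_4,v_3)$. It preserves
$\Delta$ and $F$. It permutes cyclically the four left-supersymmetric elements
$g$, and likewise the four right-supersymmetric ones. Hence
\begin{equation}
\sum_{h:\,\Delta=1}F_{g,h}=\sigma_g\,3i\sqrt3\,\Phi,\qquad
\sigma_g=\begin{cases}+1,& g\text{ left-supersymmetric},\\
-1,& g\text{ right-supersymmetric}.\end{cases}
\label{eq:orbit}
\end{equation}
The second substitution is $v_1\to-v_1$, which sends $(v_3,v_4)$ to
$(-v_4,-v_3)$. It preserves $\sigma_g$, while
\begin{equation}
v_1\to-v_1:\qquad \Delta\to-\Delta,\qquad F\to-F .
\label{eq:reflection}
\end{equation}
The sum over $\Delta=-1$ is therefore minus Eq.~\eqref{eq:orbit}.

The untwisted sector has $\Delta=0$ for all $h$ and contributes nothing. The
sector twisted by $g\neq0$ contributes
\begin{equation}
\frac19\sum_hZ_{g,h}=\sigma_g\,\kappa\,\Phi,\qquad
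\kappa=\frac{i}{\sqrt3}\,(C_+-C_-).
\label{eq:sector}
\end{equation}
There are four sectors of each sign, so
\begin{equation}
\boxed{\,Z(\tau,\bar\tau)\equiv0\,}
\label{eq:main}
\end{equation}
whatever the values of $C_\pm$. In particular $V_1=0$, and bosons and fermions
are equal in number at every mass level.

\heading{A second derivation: no tachyon, no partition function}

There is a structural reason for Eq.~\eqref{eq:main}. The sum of $F_{g,h}$ over
one orbit is modular invariant. It equals $|\eta|^{16}/\tau_2^2$ times a
sesquilinear form in $a^2$, $ab$ and $b^2$.

These three functions have distinct eigenvalues under $\tau\to\tau+1$. Under
$\tau\to-1/\tau$ they are mapped, up to a common factor, to
\[
a^2+4ab+4b^2,\qquad a^2+ab-2b^2,\qquad a^2-2ab+b^2 .
\]
No coefficient vanishes, so the representation is irreducible. By Schur's lemma
the invariant form is unique up to scale, and Eq.~\eqref{eq:ab} identifies it as
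$(|a|^2+2|b|^2)^2$.

This form contains $|a|^4$. After multiplication by $|\eta|^{16}$, that term
starts with the level-matched tachyon $(q\bar q)^{-1/3}$. But one of the four
$v_i$ is always $\pm(0,1)$, so every $F_{g,h}$ has a factor $b$ or $\bar b$.
The coefficient of $|a|^4$ is zero, and the orbit sum vanishes.

\heading{The three discrete torsions}

We shall need the value of $\kappa$. For $g=(1,0)$ and $h=(0,\pm1)$,
Eq.~\eqref{eq:ZF} gives
\begin{equation}
\tau_2^2\,Z_{g,h}=\pm\,i\sqrt3\,C_\pm\,|\eta|^{16}\,b\,x_0\bar P_0
=\pm\,3i\sqrt3\,C_\pm\,\bar q^{-1/3}+\cdots .
\label{eq:leading}
\end{equation}
The leading coefficients are graded traces of an order-three operator and of its
inverse on the same finite-dimensional space. They are thus complex conjugates,
which gives $C_-=\bar C_+$.

They also belong to $\Z[\zeta]$. Every element of that ring with norm 27 is a
unit times $(i\sqrt3)^3$, so $C_+$ is a sixth root of unity. Discrete torsion
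multiplies $Z_{g,h}$ by $\zeta^{k\Delta}$, and hence $C_+$ by $\zeta^k$. Exactly
one value of $k$ makes $C_+$ real. The three orbifolds therefore have
\begin{equation}
\kappa=0,\quad+1,\quad-1 ,
\end{equation}
and $C_+=C_-$ in the first of them.

\heading{A check on the massless spectrum}

The invariant untwisted states are the graviton, the two-form and the dilaton,
making 16 bosonic states, together with 16 fermionic states.

In the sector $g=(1,0)$ there are $3\times4\times11=132$ massless states before
projection, half of them bosonic. Level-matched states are automatically
invariant under $g$, so only the projection by $h=(0,1)$ remains. The graded and
ungraded traces of $h$ factorize as follows, with all phases absorbed in $T$:
\[
\begin{array}{l|c|c}
 & \text{graded} & \text{ungraded}\\ \hline
\text{three-fold multiplicity} & T & T\\
\text{left zero modes} & \zeta+\zeta^2-2=-3 & \zeta+\zeta^2+2=1\\
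\text{right level \eqref{eq:level}} & 1-2\zeta-2\zeta^2=3 & 1+2\zeta+2\zeta^2=-1
\end{array}
\]
The six momentum states are permuted freely and do not contribute. The graded
trace $3$ in the last row agrees with Eq.~\eqref{eq:leading}, where
$\bar P_0=\bar q^{-2/3}(1+3\bar q^{1/3}+\cdots)$.

After projection, $n_B-n_F=-6\operatorname{Re}T$ and
$n_B+n_F=44-\frac23\operatorname{Re}T$. The same count applies to every twisted
sector. Equation~\eqref{eq:sector} requires $n_B-n_F=9\sigma_g\kappa$, so
\begin{equation}
n_B=22+5\sigma_g\kappa,\qquad n_F=22-4\sigma_g\kappa .
\end{equation}
These are non-negative integers, and $n_F$ is even, as it must be for states in
doublets. Each of the three vacua has 192 massless bosons and 192 massless
fermions.

Every twisted field is charged under the quantum $\Z_3\times\Z_3$ symmetry of
the orbifold and cannot have a tadpole. The only untwisted massless scalar is
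the dilaton, whose one-loop tadpole is proportional to $V_1$. Six-dimensional
flat space therefore remains a solution at one loop.

\heading{Bibliographical remarks}

In Refs.~\cite{KKS,Harvey} the amplitudes that break all supersymmetry vanish
individually, because shifts make a bosonic trace zero. In Refs.~\cite{LMT,FLT}
such amplitudes are absent. Atkin--Lehner symmetry \cite{Moore} makes the
modular integral vanish while the integrand does not. The cancellation above
takes place between non-zero amplitudes at each value of $\tau$.

\begin{takehome}
\item All three six-dimensional vacua have an identically vanishing one-loop
partition function.
\item The only modular invariant that the amplitudes could form contains a
tachyon, and none of them has one.
\end{takehome}

\nextquestion{Does the cancellation survive on a Scherk--Schwarz circle?}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
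\question{Does the cancellation survive on a Scherk--Schwarz circle?}
\label{q:circle}

\begin{essentialidea}
It does for $\kappa=0$. Combining one generator with a translation gives a
five-dimensional model with $m_{3/2}=1/(3R)$, no tachyon and $V_1(R)=0$ for all
$R$. The model interpolates between a supersymmetric and a non-supersymmetric
six-dimensional vacuum.
\end{essentialidea}

\heading{The freely acting twist}

Add a circle of radius $3R$, and let $g$ translate it by $2\pi R\,g_2$. This
shift is geometric and does not affect level matching. The subgroup generated by
$(1,0)$ acts only on $T^4$ and defines a six-dimensional parent with eight
supercharges. The generator $(0,1)$ is then a Scherk--Schwarz twist $U$ of this
parent, on the quotient circle of radius $R$.

The parent supercharges have eigenvalues $\zeta^{\pm1}$ under $U$. The gravitino
momenta therefore lie in $(\Z\pm\frac13)/R$, and
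\begin{equation}
m_{3/2}=\frac1{3R}.
\end{equation}
The circle adds non-negative amounts to $E_L$ and $E_R$. The arguments of
Question~\ref{q:model} then exclude tachyons, and massless gravitini in the
twisted sectors, at every radius.

\heading{The potential at finite radius}

The amplitude labelled by $(v_1,v_2)$ is multiplied by the shifted lattice sum
\begin{equation}
\Lambda_{v_2}(R)=\frac{3R}{\sqrt{\alpha'\tau_2}}
\sum_{(n,m)\equiv v_2\ (3)}
\exp\Big(-\frac{\pi R^2}{\alpha'\tau_2}\,|m+n\tau|^2\Big).
\end{equation}
This factor does not depend on $v_1$. Using Eqs.~\eqref{eq:ZF} and
\eqref{eq:reflection} to pair $v_1$ with $-v_1$, we obtain the five-dimensional
partition function
\begin{equation}
Z^{(5)}=\frac{\sqrt{\tau_2}}{9}\,(C_+-C_-)
\sum_{(g,h):\,\Delta=1}F_{g,h}\;\Lambda_{v_2}(R).
\label{eq:five}
\end{equation}
For $\kappa=0$ the prefactor is zero, and
\begin{equation}
\boxed{\,V_1(R)=0\quad\text{for every }R\,}.
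\end{equation}
The cancellation holds separately for each pair of winding numbers $(n,m)$. It
removes the exponentially small string corrections along with the power law.

The other two torsions show how the usual Casimir law is recovered. The term
$v_2=(0,1)$ in Eq.~\eqref{eq:five} gives $\Str U=27\kappa$ on the massless parent
fields. For $\kappa=\pm1$ the potential thus falls as $R^{-5}$ at large radius,
with opposite signs in the two cases.

\heading{The two ends of the circle}

As $R\to\infty$, only $n=m=0$ survives and we recover the supersymmetric parent.
As $R\to0$, Poisson resummation gives
\begin{equation}
\Lambda_{v_2}(R)\simeq\frac{\widetilde R}{\sqrt{\alpha'\tau_2}},\qquad
\widetilde R=\frac{\alpha'}{3R},
\end{equation}
independently of $v_2$. All nine sectors then enter with equal weight. The T-dual
circle decompactifies, leaving the non-supersymmetric vacuum of
Question~\ref{q:cancel} with types~IIA and~IIB exchanged.

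One may also add a second, orthogonal circle translated by $2\pi R'g_1$, with no
two-form background. Its lattice sum $\Lambda_{v_1}(R')$ is even in $v_1$, so the
same pairing applies. This gives a four-dimensional Scherk--Schwarz
compactification of the maximally supersymmetric theory, with $V_1=0$ for all
$R$ and $R'$. We make no such claim for oblique tori or a non-zero two-form.

\heading{Bibliographical remarks}

Freely acting realizations of Scherk--Schwarz breaking go back to Rohm
\cite{Rohm} and are reviewed in Question~24 of Ref.~\cite{Benakli}. Harvey's
five-dimensional model \cite{Harvey} also has a flat one-loop potential. Its
shift is invariant under T-duality of the circle, so both of its limits restore
supersymmetry.

\begin{takehome}
\item The one-loop potential stays exactly zero from the supersymmetric limit to
string-scale breaking.
\item Discrete torsion selects a positive, negative or vanishing Casimir energy
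at large radius.
\end{takehome}

\nextquestion{Can the dimension be raised further?}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\question{Can the dimension be raised further?}
\label{q:limit}

\begin{essentialidea}
Not if the untwisted massless spectrum is Bose--Fermi degenerate, as it is here
and in Refs.~\cite{KKS,Harvey,LMT,FLT}. Above six dimensions only two independent
sets of supercharges remain, and a group cannot be the union of two proper
subgroups.
\end{essentialidea}

\heading{The obstruction in seven or more dimensions}

Consider type~II strings on $T^n$ with $n\leq3$, divided by any finite group $G$
of rotations and shifts. The group may be non-abelian and asymmetric. It acts on
the supercharges through
\[
\mathrm{Spin}(n)_L\times\mathrm{Spin}(n)_R\subset SU(2)_L\times SU(2)_R .
\]

An $SU(2)$ element with eigenvalues $e^{\pm i\alpha}$ has trace $6+2\cos2\alpha$
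on the eight bosonic ground states of one side, and $8\cos\alpha$ on the eight
fermionic ones. The difference is $4(1-\cos\alpha)^2$. Shifts act trivially on
these states. The invariant untwisted massless spectrum therefore obeys
\begin{equation}
n_B-n_F=\frac{16}{|G|}\sum_{g\in G}
\big(1-\cos\alpha_L(g)\big)^2\big(1-\cos\alpha_R(g)\big)^2 .
\end{equation}
Every term is non-negative. The sum vanishes only if $G=K_L\cup K_R$, where
$K_L$ and $K_R$ are the kernels of the two $SU(2)$ actions.

If both kernels were proper subgroups, we could choose $g\in K_L\setminus K_R$
and $h\in K_R\setminus K_L$. Their product would belong to neither. Hence one
kernel is all of $G$, and sixteen supercharges survive.

\heading{What has not been shown}

The bound concerns toroidal orbifolds with a degenerate untwisted massless
spectrum. It does not exclude a cancellation between untwisted and twisted
states above six dimensions, or one in a non-toroidal theory.

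All our results are one-loop statements about the vacuum energy and tadpoles. We
have not computed the one-loop masses of the twisted scalars, so we do not claim
stability beyond tree level. We also make no claim at two loops. There, even for
the model of Ref.~\cite{KKS}, the integrand does not vanish pointwise \cite{ADP}.

\heading{Bibliographical remarks}

The criterion that each group element should preserve a supercharge was analysed
for four-dimensional heterotic orbifolds in Ref.~\cite{GN}. As explained in
Ref.~\cite{LMT}, that analysis also excludes the symmetric type~II ones.

Refs.~\cite{SSW,SW} propose cyclic orbifolds with vanishing partition function.
Model~III of Ref.~\cite{SW} leaves six directions untouched and would formally
be six-dimensional. Its generator contains a reflection of four right-moving
coordinates that is taken to square to $-1$ on Ramond states. The two lifts of
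this reflection to $\mathrm{Spin}(4)$ are $\pm\Gamma^{6789}$, and both square to
$+1$. With either lift, the cyclic group preserves a supercharge. That proposal
thus lies outside the class of orbifolds considered here and in
Refs.~\cite{LMT,FLT}, in which the action on spinors is a spin lift of the
rotation.

\begin{takehome}
\item Among type~II toroidal orbifolds with a degenerate untwisted massless
spectrum, broken supersymmetry is compatible with $Z\equiv0$ in six dimensions
and in no higher dimension.
\item An abelian point group suffices, once different amplitudes are allowed to
cancel one another.
\end{takehome}

\end{document}
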